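\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EH}{\mathrm{EH}}
\newcommand{\SFH}{\mathrm{SFH}}
\newcommand{\HFKa}{\widehat{\mathrm{HFK}}}
\newcommand{\HFKm}{\mathrm{HFK}^-}
\newcommand{\La}{\widehat{\mathcal L}}
\newcommand{\Lm}{\mathcal L}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\im}{\operatorname{im}}

\title{On invariants for Legendrian knots and their satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}

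\begin{document}

\begin{abstract}
Let $L$ be a Legendrian knot in a closed contact 3--manifold. Stipsicz and
V\'ertesi showed that turning the sutures on the complement of $L$ to the
meridional slope carries the sutured invariant $\EH(L)$ to the Legendrian
invariant $\La(L)$. We extend this to every slope: the resulting class is
always equivalent to the Legendrian invariant of an explicit satellite of $L$.
In particular, $\EH(L)$ itself is equivalent to $\La$ of the Whitehead double
of $L$. We characterize the patterns which share this property, and we show
that $\La(\pm L)$ do not determine $\EH(L)$ even in the standard contact
3--sphere.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The \emph{Legendrian} knots of a closed contact 3--manifold $(Y,\xi)$ are the
knots everywhere tangent to $\xi$, and its \emph{transverse} knots are those
nowhere tangent to it. Heegaard Floer homology offers two ways of telling such
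knots apart. The \emph{sutured invariant} $\EH(L)$ of Honda, Kazez and Mati\'c
\cite{HKM2} is the contact class of the complement $M=Y-\nu(L)$ of a standard
neighbourhood of the Legendrian knot $L$. The \emph{Legendrian invariants}
$\Lm(L)\in\HFKm(-Y,L)$ and $\La(L)\in\HFKa(-Y,L)$ of Lisca, Ozsv\'ath, Stipsicz
and Szab\'o \cite{LOSS} depend only on the positive transverse push--off of the
oriented knot $L$. In the standard 3--sphere they agree with the invariants
defined by grid diagrams \cite{BVV}. All groups below have coefficients in
$\F=\Z/2\Z$.

This paper concerns the relation between the two constructions. Measure slopes
on $\partial M$ from the contact framing, and let $\Gamma_r$ be a pair of
sutures of slope $r$. Thus $\Gamma_0$ is the dividing set and $\Gamma_\infty$
is meridional. For each $r\in\Q\cup\{\infty\}$ the orientation of $L$ singles
out a universally tight layer $\eta_r$ on $T^2\times[0,1]$ which turns slope
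$0$ into slope $r$. By \cite{HKM3} it induces a map
\[
\Phi_r\colon\SFH(-M,-\Gamma_0)\to\SFH(-M,-\Gamma_r).
\]
The map $\Phi_0$ is the identity. The target of $F=\Phi_\infty$ is
$\HFKa(-Y,L)$, and the main theorem of Stipsicz and V\'ertesi
\cite[Theorem~1.1]{SV} states that $F(\EH(L))=\La(L)$. (For knots which are not
null--homologous we take this as the definition of $\La$.)

Etnyre, Vela--Vick and Zarev \cite{EVZ} proved that the limit of the classes
$\Phi_{-n}(\EH(L))$ is $\Lm(L)$. They showed by example that this limit can
lose information, and asked how the information in the various invariants
differs. Golla \cite{Go} proved that in the standard 3--sphere $\EH(L)$ is
equivalent to the pair $\Lm(L),\Lm(-L)$, and Min and Varvarezos \cite{MV}
identified $F$ with an operation in bordered Floer homology.

We show that the theorem of \cite{SV} holds for every slope once satellites are
admitted. A \emph{pattern} is an oriented Legendrian knot $P$ in the standard
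solid torus $V=\nu(L)$, and it defines a satellite $P(L)\subset Y$, cf.\
\cite{EVe}. Gluing on $V-\nu(P)$ and then applying $F$ gives a map
\[
F_P\colon\SFH(-M,-\Gamma_0)\to\HFKa(-Y,P(L)),\qquad F_P(\EH(L))=\La(P(L)).
\]
It depends only on $P$ and on the framed smooth knot underlying $L$.

\begin{theorem}\label{t:main}
For every $r\in\Q\cup\{\infty\}$ there is a pattern $P_r$ with the following
property. For every oriented Legendrian knot $L$ in a closed contact
3--manifold, $F_{P_r}=\Psi_r\circ\Phi_r$ for an \emph{injective} map
\[
\Psi_r\colon\SFH(-M,-\Gamma_r)\to\HFKa(-Y,P_r(L)).
\]
In particular, $\Psi_r$ maps $\Phi_r(\EH(L))$ to $\La(P_r(L))$. For $P_r$ one
can take
\begin{itemize}
\item the core of $V$, if $r=\infty$;
\item the Whitehead pattern $W$, if $r=0$;
\item the cable $C_{p,q}$, if $r=b/a$ with $a,b>0$, $p>a$ and $pb-qa=1$;
\item the Whitehead double of a Legendrian divide of slope $r$, if $r<0$.
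\end{itemize}
\end{theorem}

The patterns are described in Section~\ref{sec:contact}. The first case is the
theorem of \cite{SV}. In the second case no information is lost:

\begin{corollary}\label{c:wh}
The injective map $F_W$ sends $\EH(L)$ to $\La(W(L))$. Hence the single class
$\La(W(L))$ determines $\EH(L)$, and for null--homologous $L$ it determines
both $\Lm(L)$ and $\Lm(-L)$. \qed
\end{corollary}

Since $L$ can be stabilized negatively at will, the third case covers
transverse cables of all slopes. Cables of large slope in the standard
3--sphere were treated with grid diagrams by Chakraborty \cite{Ch}. A sample
consequence of the general statement is

\begin{corollary}\label{c:cable}
Every cable of the mirror $m(10_{132})$ of the knot $10_{132}$ is transversely
non--simple.
\end{corollary}

\begin{remark}
The relation between the top knot Floer group of a Whitehead double and the
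Floer homology of its companion is known from \cite{He2,Ju2}. We detect $\La$
by cutting along a convex Seifert surface, as Etnyre and Vela--Vick did for
bindings of open books \cite{EV}; see \cite{BO} for related non--looseness
results. The passage from non--vanishing to injectivity uses the duality
cobordisms of \cite{Ju3,JZ}.
\end{remark}

Call a pattern $P$ \emph{faithful} if $F_P$ is injective for every framed knot
in every closed 3--manifold. The Whitehead pattern is faithful and the core is
not. For an arbitrary pattern the question is settled by one companion.

\begin{theorem}\label{t:test}
There is a Legendrian knot $L_0$, in a contact structure on the $(+1)$--surgery
along the figure--eight knot, such that the following are equivalent for every
pattern $P$.
\begin{enumerate}
\item $P$ is faithful.
\item For every Legendrian knot $L$, $\La(P(L))=0$ if and only if $\EH(L)=0$.
\item $\La(P(L_0))\neq0$.
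\end{enumerate}
\end{theorem}

We do not obtain a closed formula for $\ker F_P$ for a general pattern.
Nevertheless, whether one pattern always retains as much as another is also
decided by one finite--dimensional computation.

\begin{theorem}\label{t:compare}
For every pattern $Q$ there is a framed knot $K_Q$ with the following property.
If a pattern $P$ satisfies $\ker F_P\subset\ker F_Q$ for the companion $K_Q$,
then it does so for every companion.
\end{theorem}

Finally, one might hope that in the standard 3--sphere the theorem of \cite{SV}
is already an equivalence, that is, that Golla's theorem holds with $\La$ in
place of $\Lm$. This is not so, and no fixed truncation of $\HFKm$ suffices.

\begin{theorem}\label{t:sphere}
For every $k\ge1$ there are smoothly isotopic Legendrian knots $J,J'$ in the
standard contact 3--sphere, with equal Thurston--Bennequin and rotation
numbers, such that
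\begin{enumerate}
\item the four classes $\Lm(\pm J)$, $\Lm(\pm J')$ are divisible by $U^k$, so
that $\La(\pm J)=\La(\pm J')=0$;
\item exactly one of them, $\Lm(J)$, is not divisible by $U^{k+1}$.
\end{enumerate}
Consequently no orientation preserving diffeomorphism $(S^3,J)\to(S^3,J')$
carries $\EH(J)$ to $\EH(J')$.
\end{theorem}

In particular, the minus version of the transverse invariant is strictly
stronger than the hat version in the standard 3--sphere, in line with an
expectation voiced in \cite{NOT}. The transverse knots distinguished here are
$k$--fold stabilizations. That distinct transverse knots can stay distinct
after many stabilizations was shown by convex surface methods in \cite{ELT}.

Section~\ref{sec:contact} contains the contact geometry, including a
decomposition of cable complements. Section~\ref{sec:HF} collects the
properties of the invariants that we quote. In Section~\ref{sec:conn} we
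establish a criterion for the injectivity of gluing maps and deduce the results
above.

\section{Contact preliminaries}\label{sec:contact}

\subsection{Contact and sutured 3--manifolds}
Contact structures are positive and cooriented, and we use convex surface
theory as in \cite{EH,Ho}. Sutured manifolds are balanced \cite{Ju1}, and each
boundary torus carries two essential sutures. When two sutured manifolds are
glued along a torus, the region $R_\pm$ of one is matched with the region
$R_\mp$ of the other, as for the two sides of a convex torus. The \emph{mirror}
$\overline X$ of $X$ is $-X$ with $R_+$ and $R_-$ exchanged, so it can be glued
to $X$. The stabilizations of a Legendrian knot are denoted by $S_\pm$.

\subsection{Basic slices and layers}\label{ss:layers}
Let $\lambda$ and $\mu$ be the contact longitude and the meridian on
$\partial V$. The class $a\lambda+b\mu$ has slope $b/a$, and two slopes are
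\emph{adjacent} if they form an integral basis. A \emph{layer} is a contact
$T^2\times[0,1]$ with convex boundary. As we move into $V$, the slopes of
convex tori decrease; they continue from $+\infty$ after reaching $-\infty$. We
need the following facts from \cite{Ho} and, for the last one, \cite{DG}.

\begin{itemize}
\item[(L1)] A tight layer from slope $r$ to slope $r'$ contains
boundary--parallel convex tori of all slopes met in decreasing from $r$ to
$r'$, and of all slopes if it is not minimally twisting. A tight solid torus
with meridian $\mu$ and boundary slope $r$ contains such tori of all slopes in
$(-\infty,r]$.
\item[(L2)] For $r\ne r'$, exactly two minimally twisting layers from $r$ to
$r'$ are universally tight, namely those whose basic slices all have the same
sign.
\item[(L3)] Two basic slices along two consecutive sides of a Farey triangle
stack to a basic slice if their signs agree, and to an overtwisted layer
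otherwise.
\item[(L4)] Replace a standard neighbourhood of a Legendrian knot by a tight
solid torus. If, in decreasing from the dividing slope, the new meridian is met
strictly before the old one, then this (negative) contact surgery is a
Legendrian surgery along a link.
\end{itemize}

Our model is $T^2\times\R$, with coordinates $(\theta,\varphi,s)$ and contact
form
\begin{equation}\label{e:model}
\cos s\,d\theta+\sin s\,d\varphi ,
\end{equation}
where the $\theta$-- and $\varphi$--circles are $\lambda$ and $\mu$. The torus
at level $s$ is linearly foliated with slope $-\cot s$. Collapsing $\mu$ at
$s=0$ in $\{0\le s\le\pi/2\}$ and making the boundary convex gives $V$. The
circle $s=0$ is the positive transverse push--off of the Legendrian core.

For $r\ne0$ choose $s_r\in(-\pi/2,\pi/2)$ with $-\cot s_r=r$, and let $\eta_r$
be $\{s_r\le s\le\pi/2\}$ with its boundary made convex. Let $\eta_0$ be the
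invariant layer. Then $\eta_{-1}$ is the complement in $V$ of a standard
neighbourhood of the negatively stabilized core \cite{EH}, and $\eta_\infty$ is
the basic slice used in \cite{SV}.

\subsection{Patterns}
For a pattern $P$ let $(X_P,\zeta_P)$ be $V-\nu(P)$ with the slice
$\eta_\infty$ of $P$ attached along $\partial\nu(P)$. Its gluing map is $F_P$.
It is unchanged by negative stabilization of $P$, so it depends only on the
positive transverse push--off of $P$.

\begin{definition}
A pattern is of \emph{ribbon type} if it bounds a convex surface
$\Sigma\subset V$ which contains the Legendrian core in its interior, and whose
negative region is a nonempty disjoint union of half--disks along
$\partial\Sigma$.
\end{definition}

If there are $m$ half--disks, then $\tb=-m$ and
$\rot=\chi(\Sigma_+)-\chi(\Sigma_-)=\chi(\Sigma)-m$. Hence
\begin{equation}\label{e:sharp}
\tb-\rot=2g(\Sigma)-1.
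\end{equation}
A negative stabilization extends $\Sigma$ by a collar and adds one negative
half--disk; see \cite{EH} or the proof of \cite[Theorem~1.5]{SV}. So it
preserves ribbon type.

To define the \emph{Whitehead pattern}, attach to the core, at one point, a
small Legendrian unknot with $\tb=-1$. The ribbon $R$ of this Legendrian graph
is the plumbing of a contact framed annulus and a positive Hopf band.
Thickening $R$ to one side by a Reeb flow gives a handlebody whose convex
boundary has positive region $R$. Choose a curve on this boundary which runs
close to the dividing curve and crosses it twice, and Legendrian realize it by
an isotopy supported near the dividing curve. The result is $W$. It is of
ribbon type with $m=1$, and $W(L)$ is the positively clasped Whitehead double
of $L$ with the contact framing.

For coprime $p\ge2$ and $q>0$, the \emph{cable} $C_{p,q}$ is a ruling curve of
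class $p\lambda+q\mu$ on the boundary of a smaller standard neighbourhood of
the core. In the 1--jet space of the circle it is the jet of a small
$p$--valued function. Scaling the function down shows that its positive
transverse push--off is a linear curve of class $p\lambda+q\mu$ on a torus
$s=\mathrm{const}$ of the model. For $q>p$ there is a Legendrian isotopy inside
$\nu(L)$, see \cite{CEM}:
\begin{equation}\label{e:stab}
C_{p,q}(S_\pm L)\simeq S_\pm^p\,C_{p,q-p}(L).
\end{equation}

For $r<0$ let $D_r$ be a Legendrian divide on a parallel copy of the inner
boundary of $\eta_r\subset V$, with either orientation.

\subsection{Complements of cables}
A \emph{surgered layer} is the result of Legendrian surgery along a link in an
invariant layer.

\begin{lemma}\label{l:neg}
For $r<0$ the complement $V-\nu(D_r)$ is $\eta_r$ followed by a surgered layer.
\end{lemma}

\begin{proof}
Write $V=\eta_r\cup(A\times S^1)\cup V'$, where $V'$ is a tight solid torus and
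$A\times S^1$ is an invariant layer. The latter is $S^1$--invariant, with
fibres of slope $r$, and its dividing set on the annulus $A$ consists of two
crossing arcs. The knot $D_r$ is the fibre over a point of one arc. Deleting
$\nu(D_r)$ leaves $\Pi\times S^1$, where $\Pi$ is a pair of pants divided by
its three seams.

An $S^1$--invariant contact structure is determined by its dividing set on the
base \cite{Ho}. So if we cap the boundary circle of $\Pi$ facing $V'$ by a disk
with one dividing arc, we get an invariant layer between the other two boundary
tori. The added solid torus is a standard neighbourhood of a Legendrian fibre.
By changing the trivialization of $\Pi\times S^1$ we can give its meridian any
slope adjacent to $r$; choose a finite one larger than $r$. Replacing this
solid torus by $V'$ is then a surgery as in (L4).
\end{proof}

\begin{lemma}\label{l:pos}
Let $pb-qa=1$ with $0<a<p$, and put $r=b/a$. For $P=C_{p,q}$, the manifold
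$(X_P,\zeta_P)$ is $\eta_r$ followed by a surgered layer.
\end{lemma}

\begin{proof}
Splitting off $\eta_{-1}$ and working in the neighbourhood of the negatively
stabilized core replaces $(q,r)$ by $(q+p,r+1)$. We may therefore assume $q>1$.
Write $X=X_P$ and $\partial X=\partial V\sqcup T'$.

The circle action with orbits of class $f=p\lambda+q\mu$ preserves
\eqref{e:model}. It is transverse to the contact planes on the solid torus
$\{0\le s\le\pi/2+\epsilon\}$, and the transverse push--off of $P$ is a regular
orbit. Near this orbit there are invariant coordinates in which the structure
is again \eqref{e:model}, with a radial coordinate $s'\ge0$. Delete the orbit
and continue this second model to $s'\ge-\epsilon$. We obtain a Seifert fibred
space $X^+$ over an annulus, with one singular fibre and an invariant
transverse contact structure. It contains $X$ as the region bounded by convex
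perturbations of $s=\pi/2$ and $s'=0$.

Cap both ends of $X^+$ by circle bundles over punctured tori. If the gluings
are twisted enough along the fibre, the contact form extends as a connection
form with positive curvature. A transverse contact structure on a closed
Seifert manifold is universally tight and has negative twisting number
\cite[Theorem~A]{Ma}. Since $X^+$ is $\pi_1$--injective in the closed manifold,
\begin{itemize}
\item[$(*)$] $X^+$ is universally tight, and it contains no Legendrian curve
isotopic to a regular fibre whose twisting is zero.
\end{itemize}
In particular, no vertical convex torus has dividing curves parallel to the
fibres.

The dividing curves of $T'$ are meridians of $P$, so each meets a fibre once.
Make the fibres the ruling curves of $T'$. Let $A$ be a convex vertical annulus
with boundary on two ruling curves of $T'$, separating the singular fibre from
$\partial V$. If no dividing arc crossed $A$, we could Legendrian realize its
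core with zero twisting, contrary to $(*)$. So $A$ is divided by two crossing
arcs.

The same configuration occurs over a circle with an arc attached, in the unit
cotangent bundle of the plane. By Giroux flexibility, a neighbourhood $N$ of
$T'\cup A$ is therefore the unit cotangent bundle $ST^*\Pi$ of a pair of pants.
Its boundary consists of $T'$, a torus $T_1$ parallel to $\partial V$, and a
torus $T_2$ bounding a neighbourhood $V'$ of the singular fibre. Let
$\gamma_0,\gamma_1,\gamma_2$ be dividing curves on these three tori. They are
conormal lifts of the components of $\partial\Pi$, and $\chi(\Pi)=-1$, so with
boundary orientations
\[
\gamma_0+\gamma_1+\gamma_2=\pm f\quad\text{in }H_1(N).
\]

Filling $T'$ along $\gamma_0$ recovers $V$, so $\gamma_1+\gamma_2=\pm f$ in the
basis $\lambda,\mu$. Put $u=a\lambda+b\mu$ and $v=f-u$. Each $\gamma_i$ meets
$f$ once. After reversing all three if necessary, we get
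\[
\gamma_1=u+kf,\qquad\gamma_2=v+jf,\qquad j+k\in\{0,-2\}.
\]
For $i\ge0$ the class $u+if$ has slope greater than $q/p$, while $v+if$ has
slope in $(0,q/p)$; here we use $q>1$. If $k<0$, then
$\gamma_1=-(v+(-k-1)f)$, and by (L1) the layer $\eta$ between $\partial V$ and
$T_1$ contains a convex torus of slope $q/p$. If $j<0$, then
$\gamma_2=-(u+(-j-1)f)$, and $V'$ contains such a torus. Both contradict $(*)$.
Hence $j=k=0$, that is, $\gamma_1=u$ and $\gamma_2=v$.

Thus $\eta$ runs from slope $0$ to slope $r$. Its union with a thin layer of
the model outside $\partial V$ is minimally twisting and universally tight, by
$(*)$ and (L1). So $\eta=\eta_r$ by (L2).

Finally, fill $T_2$ with $ST^*D^2$, a standard neighbourhood of a Legendrian
fibre. This turns $N$ into the unit cotangent bundle of an annulus, which is an
invariant layer. There $\gamma_0+\gamma_1=0$, so the meridian of the filling is
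$f-\gamma_2=u$. In decreasing from the slope of $v$ we meet $\mu$ before $u$.
By (L4), $N\cup V'$ is a surgered layer.
\end{proof}

\section{Heegaard Floer invariants}\label{sec:HF}

For a sutured manifold we abbreviate $\SFH(-M,-\Gamma)$ to $H(M,\Gamma)$ or
$H(M)$. For a knot complement, $H(M,\Gamma_\infty)=\HFKa(-Y,K)$ by \cite{Ju1}.

\subsection*{The contact invariant}
A contact structure $\xi$ on $M$ with convex boundary and dividing set $\Gamma$
has a class $\EH(\xi)\in H(M,\Gamma)$. We use three results of Honda, Kazez and
Mati\'c.

\begin{itemize}
\item[(E1)] Let a contact manifold $(X,\zeta)$ be attached to boundary
components of $M$, so that each component of $X$ meets $\partial(M\cup X)$.
There is a map $\Phi_\zeta\colon H(M)\to H(M\cup X)$ with
$\Phi_\zeta(\EH(\xi))=\EH(\xi\cup\zeta)$. These maps compose, and invariant
collars induce the identity \cite{HKM3}.
\item[(E2)] Legendrian surgery preserves the non--vanishing of $\EH$
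\cite{HKM2}.
\item[(E3)] Let $\Sigma$ be a convex Seifert surface in the complement of a
Legendrian knot, whose negative region is a nonempty union of half--disks. If
the manifold obtained by cutting along $\Sigma$ has $\EH\ne0$, then so does the
knot complement \cite[Theorem~6.2]{HKM2}.
\end{itemize}

Let $M$ have a boundary torus with a basis $\lambda,\mu$. For $n\in\Z$ the six
basic slices between the slopes $n+1$, $n$ and $\infty$ induce two exact bypass
triangles (due to Honda; see \cite{EVZ}):
\begin{equation}\label{e:triangle}
H(M,\Gamma_{n+1})\xrightarrow{\ \sigma_\mp\ }H(M,\Gamma_n)
\xrightarrow{\ F_\pm\ }H(M,\Gamma_\infty)
\xrightarrow{\ \delta_\pm\ }H(M,\Gamma_{n+1}).
\end{equation}
Here $\sigma_\pm$ comes from the slice of the stabilization $S_\pm$, and
$F_-=F$. Two consecutive slices of a triangle stack to an overtwisted layer.
We have $\sigma_+\sigma_-=\sigma_-\sigma_+$, and with (L3) this gives
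$F_\pm\sigma_\pm=F_\pm$ and $\sigma_\pm\delta_\pm=\delta_\pm$. Hence the
endomorphisms
\[
d_\pm=F_\pm\circ\delta_\pm
\]
of $H(M,\Gamma_\infty)$ do not depend on $n$, and they satisfy
$d_\pm\circ F_\pm=0$ and $d_\pm^2=0$.

\subsection*{The Legendrian invariant}
Let $L$ be null--homologous. The class $\Lm(L)$ has Alexander grading
$(\tb-\rot+1)/2$ \cite{OS}. It satisfies $\Lm(S_-L)=\Lm(L)$ and
$\Lm(S_+L)=U\cdot\Lm(L)$ \cite{LOSS}. Setting $U=0$ defines maps
\[
\pi_-\colon\HFKm(-Y,L)\to H(M,\Gamma_\infty),\qquad
\pi_+\colon\HFKm(-Y,-L)\to H(M,\Gamma_\infty).
\]
Their kernels are the images of $U$, and $\pi_-(\Lm(L))=\La(L)$. The two
orientations give opposite Alexander gradings on $H(M,\Gamma_\infty)$.

\begin{theorem}[{Etnyre--Vela-Vick--Zarev,
\cite[Theorems 1.1, 1.3 and 1.5]{EVZ}}]\label{t:evz}
The direct limit of the groups $H(M,\Gamma_n)$ under $\sigma_-$, with $U$
acting by $\sigma_+$, is isomorphic to $\HFKm(-Y,L)$. Under this isomorphism
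$F_-$ induces $\pi_-$, and $\EH(L)$ represents $\Lm(L)$. \qed
\end{theorem}

The same holds for $-L$ with the signs exchanged. Taking limits in
\eqref{e:triangle}, we see that $\delta_\pm$ induces a map with kernel
$\im\pi_\pm$ and image $\ker U$. Therefore
\begin{equation}\label{e:d}
\im d_\pm=\pi_\pm(\ker U),\qquad\text{and}\qquad
\ker d_\pm=\im\pi_\pm\ \text{ if $U$ kills the torsion of $\HFKm$}.
\end{equation}
For the second formula, note that under its hypothesis $\pi_\pm$ is injective
on $\ker U$.

We also use Vela--Vick's theorem \cite{VV}: if $L$ is a Legendrian
approximation of the connected binding of a genus $g$ open book supporting
$\xi$, then $\La(L)$ generates the one--dimensional group in Alexander
grading~$g$.

\section{Connection between the invariants}\label{sec:conn}

The gluing maps of (E1) enlarge a manifold, and to prove that one of them is
injective we need maps in the opposite direction. These are provided by
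cobordisms. In our notation the relevant result reads as follows.

\begin{theorem}[Juh\'asz, \cite{Ju3}; cf.\ also \cite{JZ}]\label{t:tqft}
Let $\mathcal W$ be a compact oriented 4--manifold with boundary
$M_0\cup Z\cup-M_1$. Here $M_0$ and $M_1$ are disjoint, possibly empty or
disconnected, balanced sutured manifolds, and $Z$ has a contact structure with
convex boundary divided by their sutures. Then $\mathcal W$ induces a map
$H(M_0)\to H(M_1)$, where $H(\emptyset)=\F$. These maps respect
diffeomorphisms, compositions and disjoint unions. A product cobordism with
invariant contact structure induces the identity. If $M_1=M_0\cup Z$ and
$\mathcal W$ is $M_1\times[0,1]$ with $\partial M_1\times[0,1]$ collapsed, the
map is the gluing map of $Z$. \qed
\end{theorem}

Below, every part of $Z$ which is described as a torus times an interval
carries the invariant contact structure.

Suppose that $M$ and $N$ are glued along a torus $T$, and that $M\cup N$ has
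nonempty boundary. Consider $(M\cup T\times[-1,1]\cup N)\times[0,1]$, and count
$T\times[-1,1]\times\{0\}$ as part of $Z$. This cobordism defines a product
\[
H(M)\otimes H(N)\to H(M\cup N),\qquad x\otimes y\mapsto xy.
\]
The construction is symmetric in $M$ and $N$. It is associative, because both
bracketings give the same cobordism. A contact structure $\zeta$ on $X$ gives a
cobordism from $\emptyset$ to $X$, and so a class $[\zeta]\in H(X)$. Composing
cobordisms shows that
\[
\Phi_\zeta(x)=x[\zeta].
\]
In particular, $\Lambda=H(T\times[0,1])$, with the same sutures at both ends,
is an algebra whose unit is the class of the invariant layer. It acts on $H(M)$
and on $H(N)$.

\begin{lemma}\label{l:cut}
Fix $M$, and a sutured manifold $X$ with boundary $T\sqcup T'$ which can be
glued to $M$ along $T$. For each $N$ as above there is a map
\[
c_N\colon H(M\cup N)\to H(M\cup X)\otimes H(\overline X\cup N),
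\]
where all unions are along $T$, with the following properties.
\begin{enumerate}
\item If $N'$ is glued to another boundary torus of $N$ and $y\in H(N')$, then
$c_{N\cup N'}(xy)=c_N(x)y$, the product being taken in the second factor.
\item There is a linear map $t\colon H(\overline X\cup X)\to\F$ with
$(1\otimes t)\circ c_X=\mathrm{id}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Attach $X\times[-1,1]$ to $(M\cup T\times[-1,1]\cup N)\times[0,1]$ along
$T\times[-1,1]\times\{1\}$, and add $T'\times[-1,1]$ to $Z$. The outgoing
boundary is the disjoint union of $M\cup X$ and $\overline X\cup N$. This
cobordism defines $c_N$. The two sides of (1) are induced by the same
cobordism, since the two modifications take place along different tori.

Let $t$ be induced by $X\times[1,2]$, regarded as a cobordism from
$\overline X\cup T\times[1,2]\cup X$ to $\emptyset$ with $Z=T'\times[1,2]$.
Take $N=X$ and compose. The pieces $X\times[-1,1]$, $X\times[1,2]$ and
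$N\times[0,1]$ are joined end to end into the product of $X$ with an interval,
and their contact parts form one invariant layer over $T'$. This product is
connected to $M\times[0,1]$ by the product of $T$ with a square. So the
composite is the product cobordism of $M\cup X$, which proves (2).
\end{proof}

\begin{proposition}\label{p:compare}
Let $X$ and $N$ be as in Lemma~\ref{l:cut}, with $y\in H(N)$ and $y'\in H(X)$.
Suppose that $zy=0$ implies $zy'=0$ for all $z\in H(\overline X)$. Then $xy=0$
implies $xy'=0$ for every $M$ and every $x\in H(M)$.
\end{proposition}

\begin{proof}
Regard $M$ as $M\cup T\times[0,1]$, and write
$c_{T\times[0,1]}(x)=\sum w_i\otimes z_i$ with the $w_i$ linearly independent
and $z_i\in H(\overline X)$. If $xy=0$, then $\sum w_i\otimes z_iy=0$ by
Lemma~\ref{l:cut}(1). So all $z_iy$ vanish, and therefore all $z_iy'$ vanish.
Thus $c_X(xy')=0$, and $xy'=0$ by Lemma~\ref{l:cut}(2).
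\end{proof}

Next we determine $\Lambda$. Any two tori with two essential sutures are
diffeomorphic, so we may think of the sutures as meridians. The layers which
define $d_\pm$ then give elements of $\Lambda$, denoted by the same letters.
Let $B\subset S^3$ be the figure--eight knot, viewed as the transverse binding
of its genus one open book, and let $L_B$ be a Legendrian approximation of $B$.
Let $E$ be the complement of $B$ with meridional sutures, and put
$e_1=\La(L_B)\in H(E)$.

\begin{lemma}\label{l:algebra}
There is a class $e_0\in H(E)$ with $e_1=e_0d_-$, and $e_2=e_1d_+$ is nonzero.
Moreover $\Lambda=\F[d_+,d_-]/(d_+^2,d_-^2)$. In particular, every nonzero
ideal of $\Lambda$ contains $\omega=d_+d_-$.
\end{lemma}

\begin{proof}
For either orientation, the figure--eight knot has
$\HFKm=\F[U]_{(0)}\oplus\F_{(1)}\oplus\F_{(0)}$, where the subscripts are
Alexander gradings. The class $e_1$ generates $H(E)$ in grading $1$. So it lies
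in $\pi_-(\ker U)=\im d_-$. For the opposite orientation it has grading $-1$,
and $\im\pi_+$ vanishes in that grading. Hence $e_1d_+\ne0$ by \eqref{e:d}.
This shows that $d_-d_+\ne0$ in $\Lambda$, and by symmetry $d_+d_-\ne0$.

The algebra $\Lambda$ has dimension $4$ by the computation for the annulus in
\cite{HKM3}, and $d_\pm^2=0$. Multiplying a linear relation among
$1,d_+,d_-,d_+d_-$ by $d_+$ on the left, by $d_-$ on the right, or by both,
shows that the relation is trivial. So we can write
\[
d_-d_+=k_0+k_1d_++k_2d_-+k_3d_+d_- .
\]
The action on the one--dimensional group of the unknot gives $k_0=0$.
Multiplying by $d_-$ on the left gives $d_-d_+(k_1+k_3d_-)=0$. The last factor
cannot be a unit, so $k_1=0$. Multiplying by $d_+$ on the right gives $k_2=0$
in the same way. Hence $d_-d_+=d_+d_-$.
\end{proof}

By construction $e_2=\EH(\xi_0)$, where $\xi_0$ is the contact structure on $E$
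obtained from the complement of $L_B$ by attaching $\eta_\infty$ and then the
layer of $d_+$. The slope of the $(+1)$--surgery is adjacent to the dividing
slope of $\xi_0$, so we can fill $E$ along it with a standard neighbourhood of
a Legendrian knot. We define $L_0$ to be this knot, with either orientation.
Then
\[
\EH(L_0)=e_2=e_0\omega\ne0 .
\]

\begin{proposition}\label{p:inj}\leavevmode
\begin{enumerate}
\item If $y\in H(N)$ and $\omega y\ne0$, then $x\mapsto xy$ is injective on
$H(M)$ for every $M$.
\item If $\Phi_\zeta(e_2)\ne0$, then $\Phi_\zeta$ is injective on $H(M)$ for
every $M$.
\item The gluing map of a surgered layer is always injective.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1) the annihilator of $y$ is an ideal of $\Lambda$ not containing $\omega$,
so it is zero. Apply Proposition~\ref{p:compare} with $X=T\times[0,1]$ and
$y'=1$. Part (2) follows, since $\Phi_\zeta(e_2)=e_0\omega[\zeta]$. If $\zeta$
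is a surgered layer, then $\Phi_\zeta(e_2)$ is the contact class of a
Legendrian surgery on $(E,\xi_0)$. It is nonzero by (E2), which gives (3).
\end{proof}

\begin{proposition}\label{p:ribbon}
Every pattern of ribbon type is faithful.
\end{proposition}

\begin{proof}
Let $P$ be of ribbon type, with surface $\Sigma$. By
Proposition~\ref{p:inj}(2) it is enough to show that $\La(P(L_0))\ne0$.

Cut the complement of $P(L_0)$ along $\Sigma$. Since $L_0$ lies in $\Sigma$,
the resulting contact manifold is contained in the complement of a thin
standard neighbourhood of $L_0$. The difference is connected and meets the
boundary. By (E1) its contact class is mapped to $\EH(L_0)\ne0$, so it is
nonzero. Now (E3) gives $\EH(P(L_0))\ne0$.

All negative stabilizations of $P$ are of ribbon type, so the same holds for
them. Theorem~\ref{t:evz} then gives $\Lm(P(L_0))\ne0$. By \eqref{e:sharp} this
class has Alexander grading $g(\Sigma)$, and by the adjunction inequality
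$\HFKm$ vanishes in higher gradings. So the class is not divisible by $U$, and
$\La(P(L_0))\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For $r=\infty$ this is \cite[Theorem~1.1]{SV}. For $r=0$ take $\Psi_0=F_W$,
which is injective by Proposition~\ref{p:ribbon}. For $r>0$ let $\Psi_r$ be the
gluing map of the surgered layer of Lemma~\ref{l:pos}. It is injective by
Proposition~\ref{p:inj}(3). For $r<0$ let $\Psi_r$ be the gluing map of the
surgered layer of Lemma~\ref{l:neg}, followed by the map $F_W$ of the companion
$D_r(L)$. Both factors are injective. In each case $F_{P_r}=\Psi_r\circ\Phi_r$,
because gluing maps compose.
\end{proof}

\noindent We now prove the other results of Section~\ref{sec:intro}.

\begin{proof}[Proof of Theorem~\ref{t:test}]
Statement (1) implies (2) because $F_P(\EH(L))=\La(P(L))$. Statement (2)
implies (3) because $\EH(L_0)\ne0$. Statement (3) says that
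$\Phi_{\zeta_P}(e_2)\ne0$, so it implies (1) by Proposition~\ref{p:inj}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:compare}]
Glue $E$ to $\overline X_Q$ along the boundary torus coming from $\nu(Q)$. The
result has one boundary torus, to which $V$ can be glued. It is therefore the
complement of a framed knot, which we call $K_Q$.

Assume that $\ker F_P\subset\ker F_Q$ for $K_Q$, and let $z\in H(\overline X_Q)$
satisfy $z[\zeta_P]=0$. Then $F_P(e_0z)=0$, and so
$e_0(z[\zeta_Q])=F_Q(e_0z)=0$. Since $e_0\omega\ne0$, multiplication by $e_0$
is injective by Proposition~\ref{p:inj}(1). Hence $z[\zeta_Q]=0$, and
Proposition~\ref{p:compare} finishes the argument.
\end{proof}

For the last two statements we use the Legendrian knots $L,L'$ of type
$m(10_{132})$ found by Ng, Ozsv\'ath and Thurston in the standard 3--sphere
\cite[Theorem~1 and Section~3.1]{NOT}. Both have $\tb=-1$ and $\rot=0$. In view
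of \cite{BVV}, their computation says that $\La(L')=0$, while $\La(L)$ is a
nonzero class of Alexander and Maslov grading $0$.

\begin{lemma}\label{l:132}
We have $\La(L)d_+\ne0$.
\end{lemma}

\begin{proof}
The knot $10_{132}$ has unknotting number one \cite{KI}, so $U$ kills the
torsion of $\HFKm$ by \cite{AE}. Let $\partial_\pm$ be the Bockstein
differentials on $\HFKa$ belonging to $\pi_\pm$; they count disks which cross
one of the two basepoints once. The argument for \eqref{e:d} gives
$\ker\partial_\pm=\im\pi_\pm=\ker d_\pm$ and $\im\partial_\pm=\pi_\pm(\ker U)$.
So each has one--dimensional homology. The two maps commute \cite{Sa}. The map
$\partial_-$ raises both gradings by one, and $\partial_+$ lowers both by one.

Let $\Delta_i\subset\HFKa$ be the summand on which both gradings equal $i$. By
\cite{BG} the nonzero ones are $\Delta_{-2},\dots,\Delta_2$, of dimensions
$1,2,2,2,1$. Their sum is a direct summand for each differential and has even
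dimension, so both differentials are exact on it. Hence
$\partial_-\colon\Delta_1\to\Delta_2$ is onto,
$\partial_+\colon\Delta_2\to\Delta_1$ is injective, and
$\Delta_0\cap\ker\partial_+=\partial_+\Delta_1$ is one--dimensional.

Choose $x\in\Delta_1$ with $\partial_-x\ne0$. Then
$\partial_-\partial_+x=\partial_+\partial_-x\ne0$. So $\partial_+x$ spans
$\Delta_0\cap\ker\partial_+$, and no nonzero element of $\Delta_0$ is killed by
both differentials. Since $\La(L)\in\im\pi_-=\ker\partial_-$, it does not lie
in $\ker\partial_+=\ker d_+$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:cable}]
Stabilize $L$ and $L'$ negatively until the given cable has positive slope with
respect to the contact framing. It is then one of the patterns $P_r$ with
$r>0$. Since $\Phi_r$ factors through $F$, we have $\La(P_r(L'))=0$.

Continue the model \eqref{e:model} beyond $\eta_\infty$ through the slopes $1$,
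$0$ and $\infty$. The model is tight, so the three new slices must be those of
$\delta_+$, $\sigma_+$ and $F_+$. Their composite is $d_+$, so $d_+\circ F$
factors through $\Phi_r$. Lemma~\ref{l:132} and Theorem~\ref{t:main} give
$\La(P_r(L))\ne0$. The two transverse push--offs have the same smooth type and
self--linking number, and they are not transversely isotopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sphere}]
Put $p=k+1$ and $C=C_{p,pn+1}$ with $n$ large. For any companion in $S^3$ let
\[
F^-_C\colon H(M,\Gamma_0)\to\HFKm
\]
be the gluing map of $V-\nu(C)$, followed by the map to the direct limit of
Theorem~\ref{t:evz}. It sends $\EH$ of the companion to $\Lm$ of the cable. By
\eqref{e:triangle} we have $\ker F=\im\sigma_+$, so \eqref{e:stab} gives
\begin{equation}\label{e:div}
F^-_C(\ker F)\subset\im U^p .
\end{equation}
In particular $\Lm(C(L'))\in\im U^p$. We claim that
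\begin{equation}\label{e:claim}
U^{p-1}\Lm(C(L))\notin\im U^p .
\end{equation}

We first prove \eqref{e:claim} with $L_B$ in place of $L$. The transverse
push--off of $C(L_B)$ is a positive cable of $B$, and it is the binding of an
open book supporting the same contact structure \cite{BEV}. (Choose the
supporting form so that near $B$ its Reeb field generates the circle action
whose regular orbits are these cables.) So $\vartheta=\Lm(C(L_B))$ generates
$\HFKm$ in the top Alexander grading $g$.

The monodromy of a positive cable has positive fractional Dehn twist
coefficient \cite{KR}, so it is right--veering. By the theorem of Baldwin, Ni
and Sivek \cite{BNS}, for a right--veering monodromy the generator of the first
nonzero level of the knot filtration of $\widehat{\mathrm{CF}}(-S^3)$ is not a
boundary in the next level. These levels are the Alexander summands of
$\mathrm{CFK}^-$, and their inclusions are multiplication by $U$. Hence
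$U\vartheta\ne0$.

For large $n$, Hedden's theorem \cite[Theorem~1.2]{He1} shows that $\HFKa$ of
the cable vanishes in the gradings $i$ with $g-p<i<g-1$. For these $i$,
multiplication by $U$ from grading $i+1$ to grading $i$ is injective. Therefore
$U^{p-1}\vartheta\ne0$. This class has grading $g-p+1$, so it is not in
$\im U^p$.

Now we transfer this conclusion to $L$. Let $M$ be the complement of $L$ with
meridional sutures, and identify $\partial M$ with $\partial E$ by matching the
bases $\lambda,\mu$ of $L$ and $L_B$. By Lemma~\ref{l:132} there is a linear
map $\phi\colon H(M)\to\F$ with $\phi(\La(L)d_+)=1$. Apply Lemma~\ref{l:cut}
with $X=T\times[0,1]$, and set
\[
h_N=(\phi\otimes1)\circ c_N\colon H(M\cup N)\to H(N).
\]
These maps commute with all gluing maps on the far side of $N$. The element
$y=h_{T\times[0,1]}(\La(L))\in\Lambda$ therefore satisfies $yd_-=0$ and
$t(yd_+)=1$. By Lemma~\ref{l:algebra} it equals $d_-$ or $d_-+\omega$. So
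$wy=d_-$ for $w=1$ or $w=1+d_+$. Define
\[
G\colon H(M\cup N)\to H(E\cup N),\qquad G(x)=e_0\,w\,h_N(x).
\]
These maps also commute with the gluing maps, and $G(\La(L))=e_0d_-=\La(L_B)$.

Take $N=T\times[0,1]$ with sutures $\Gamma_\infty$ and $\Gamma_0$. Then
$F(G(\EH(L)))=\La(L_B)$, so $G(\EH(L))-\EH(L_B)$ lies in $\ker F$. Next add
$V-\nu(C)$ to $N$, and let the sutures on $\partial\nu(C)$ vary. Since $G$
commutes with $\sigma_\pm$ there, it induces an $\F[U]$--linear map
\[
\HFKm(-S^3,C(L))\to\HFKm(-S^3,C(L_B)).
\]
By \eqref{e:div} this map sends $\Lm(C(L))$ to $\vartheta$ modulo $\im U^p$.
As $U^{p-1}\vartheta\notin\im U^p$, the claim \eqref{e:claim} follows.

Finally, put
\[
J=S_+^kS_-^{k+1}C(L),\qquad J'=S_+^kS_-^{k+1}C(L').
\]
These knots have the same smooth type and the same classical invariants. The
class $\Lm(J)=U^k\Lm(C(L))$ is not divisible by $U^{k+1}$, by \eqref{e:claim}.
The class $\Lm(J')$ is divisible by $U^{k+p}$. The classes $\Lm(-J)$ and
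$\Lm(-J')$ are divisible by $U^{k+1}$, because $-J$ and $-J'$ are $(k+1)$--fold
positive stabilizations. A diffeomorphism carrying $\EH(J)$ to $\EH(J')$ would,
by Theorem~\ref{t:evz}, induce a module isomorphism carrying $\Lm(J)$ to
$\Lm(J')$ or to $\Lm(-J')$. This is impossible.
\end{proof}

\end{document}
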